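\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uu}{\mathrm{u}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wrd}{\mathrm{wd}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Ext}{\mathrm{Ext}}

\title[Crossing arcs and minimal ribbons]{Crossing arcs and minimal ribbons in the Schur-positivity order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05E10, 16G20}

\begin{document}

\begin{abstract}
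A ribbon can be drawn as an arc which passes over or under a row of nodes. We show that reversing any segment of a ribbon gives a ribbon comparable to it in the Schur-positivity order. The larger of the two is the one whose arc crosses its mirror image at the ends of the segment. We deduce that the ribbons with any given multiset of row lengths have a least element, as do the ribbons with given row and column lengths. In particular, this proves the conjecture of McNamara and van Willigenburg that the equitable ribbons with given numbers of boxes and rows have a unique minimal element.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{ribbon} is a connected skew shape containing no $2\times 2$ square. It is determined by the composition $\alpha$ listing its row lengths, and we write $r_\alpha$ for its skew Schur function. For symmetric functions $f$ and $g$, we write $f\geq_s g$ if $f-g$ is a nonnegative combination of Schur functions, and $f>_s g$ if moreover $f\neq g$. By a theorem of Gessel \cite{Ges}, an inequality between ribbon Schur functions compares the numbers of standard Young tableaux with two given descent sets, for all shapes at once. See the introductions of \cite{MW12,TW} for the history of this order.

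A ribbon is called \emph{equitable} if its row lengths differ by at most one and so do its column lengths. McNamara and van Willigenburg showed that the equitable ribbons with given numbers of boxes and rows all involve the same Schur functions \cite[Theorem~1.5]{MW12}, so that only the multiplicities tell them apart. They conjectured that these ribbons have a unique minimal element \cite[Section~5.3]{MW12}. In the formulation of \cite[Section~2.3]{TW}, the claim is that for $a\geq 2$, the only minimal ribbon with $n$ rows of length $a+1$ and $m$ rows of length $a$ is
\begin{equation}\label{eq:conj}
(a+1)^{\lceil n/2\rceil}\,a^m\,(a+1)^{\lfloor n/2\rfloor}.
\end{equation}
Here exponents denote repetition, and a ribbon is identified with its rotation by $180^\circ$. Tom and van Willigenburg proved that \eqref{eq:conj} is minimal, meaning that no ribbon of the family lies strictly below it \cite[Theorem~84]{TW}. They also determined the cases in which the family is totally ordered \cite[Theorem~35 and Corollary~83]{TW}, and there the conjecture follows. To our knowledge, it has remained open in general whether \eqref{eq:conj} lies below every other member of the family.

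Our main result (Theorem~\ref{thm:rows}) proves this, with no restriction on the row lengths. If $a_1\geq a_2\geq\cdots\geq a_\ell$, then every rearrangement $\alpha$ of these numbers satisfies
\[
r_\alpha\ \geq_s\ r_{(a_1,a_3,a_5,\ldots,a_6,a_4,a_2)},
\]
with equality only for the composition on the right and its reverse. We also find the least ribbon when both the row lengths and the column lengths are prescribed (Theorem~\ref{thm:columns}). Both results come from one inequality (Theorem~\ref{thm:reversal}): reversing an arbitrary segment of an arbitrary ribbon yields a comparable ribbon. We determine the direction of this inequality, its cases of equality, and the Schur expansion of the difference.

The inequality can be stated in the language of arcs from the work of Hanson and You on preprojective algebras of type A \cite{HY}. They encode a brick by an arc and detect a crossing of two arcs by comparing letters at the two ends of an overlap. To each crossing they attach a nonsplit extension, whose middle term is obtained by exchanging the tails of the arcs. We apply this to an arc and its own mirror image. The crossings then occur in symmetric pairs, and exchanging tails at such a pair reverses a segment of the arc. We show that the same exchange can be carried out on standard Young tableaux by a partial evacuation. The resulting proofs are combinatorial.

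Several families of inequalities between ribbons were known before. Ribbons with monotone row lengths are compared in \cite{KWW}, and multiplicity-free ribbons in \cite{MW09}. Under suitable hypotheses, \cite[Section~3]{TW} shows that one can move a box out of the first row or exchange two rows. The cell transfer theorem of \cite{LPP} is a general inequality for products of two skew Schur functions. For numbers of permutations, comparisons between descent sets with rearranged runs were studied by Ehrenborg and Mahajan \cite{EM}. The strategy of solving a rearrangement problem by reversing segments is classical for continuants \cite{MS,Ram,DEZ}, and Section~\ref{sec:minimal} follows it. Switching two tails at the first opportunity is likewise a standard device \cite{GV,LP}, and partial evacuations are the generators of the cactus group action on tableaux \cite{BK,HK,CGP}.

\section{Ribbons and arcs}\label{sec:arcs}

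In this section, we encode ribbons by words and arcs, and we express the reversal of a segment in terms of crossings. By a \emph{word} we mean a finite, possibly empty, word in the letters $\uu$ and $\oo$. We write $w^*$ for the reverse of $w$. As in \cite{HY}, a third letter $\ee$ marks the ends of a word, and the letters are ordered by $\uu<\ee<\oo$. Thus for $w=w_1\cdots w_{N-1}$ we set $w_0=w_N=\ee$.

\begin{definition}
For words $p$ and $q$, we write $p\prec q$ if $p\neq q$ and, at the first place where $p\ee$ and $q\ee$ differ, $p\ee$ has the smaller letter.
\end{definition}

This is a total order, and it is unaffected by adding a common prefix to $p$ and $q$.

The \emph{ribbon} of $w=w_1\cdots w_{N-1}$ has boxes $1,\ldots,N$, where box $k+1$ is to the right of box $k$ if $w_k=\uu$ and above it if $w_k=\oo$. We denote its skew Schur function by $r_w$. The ribbon with row lengths $\alpha_1,\ldots,\alpha_\ell$ from bottom to top has the word $\uu^{\alpha_1-1}\oo\,\uu^{\alpha_2-1}\oo\cdots\oo\,\uu^{\alpha_\ell-1}$.

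Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda\vdash N$. For $T\in\SYT(\lambda)$, let $\wrd(T)$ be the word whose $k$-th letter is $\oo$ if $k+1$ lies in a lower row than $k$, and is $\uu$ otherwise. For a sequence $z$ of $N$ distinct real numbers, such as a permutation, let $\wrd(z)$ be the word whose $k$-th letter is $\oo$ if and only if $z_k>z_{k+1}$. The following facts are standard; see \cite{Ges} and \cite[Chapter~7]{Sta}.

\begin{proposition}\label{prop:gessel}
Let $w$ be a word of length $N-1$.
\begin{enumerate}
\item The coefficient of $s_\lambda$ in $r_w$ is $d_\lambda(w):=|\{T\in\SYT(\lambda)\mid \wrd(T)=w\}|$.
\item The coefficient of $x_1\cdots x_N$ in $r_w$ is the number $\beta(w)$ of permutations in $\mathfrak{S}_N$ with word $w$.
\item We have $r_{w^*}=r_w$. The involution $\omega\colon s_\lambda\mapsto s_{\lambda^t}$ sends $r_w$ to the function of the word obtained by exchanging $\uu$ and $\oo$.
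\end{enumerate}
\end{proposition}

Now place a node at each integer point of a horizontal line. The \emph{arc} of $w$ runs from node $0$ to node $N$, passing under node $k$ if $w_k=\uu$ and over it if $w_k=\oo$. We also allow translates of such arcs. We write $\gamma(k)\in\{\uu,\ee,\oo\}$ for the letter of an arc $\gamma$ at a node $k$ between its endpoints, the endpoints included.

\begin{definition}\label{def:crossing}
Two arcs $\gamma_1,\gamma_2$ have a \emph{crossing} at a pair of nodes $a<b$ if both arcs are defined on $[a,b]$, they have the same letters strictly between $a$ and $b$, and, after possibly exchanging the two arcs,
\[
\gamma_1(a)>\gamma_2(a)\qquad\text{and}\qquad\gamma_1(b)<\gamma_2(b).
\]
To \emph{resolve} the crossing is to exchange the parts of the two arcs from node $b$ onward.
\end{definition}

\begin{remark}\label{rem:HY}
By \cite[Lemma~4.8]{HY}, these are the nontrivial crossings of that paper. Arcs correspond to bricks over a preprojective algebra of type A, and for two arcs with overlapping supports the number of crossings is the dimension of $\Ext^1$ between the bricks \cite[Corollary~5.2]{HY}. Each crossing gives a nonsplit extension of one brick by the other, whose middle term is the direct sum of the bricks of the resolved arcs \cite[Proposition~5.5]{HY}.
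\end{remark}

We fix the following notation through the end of Section~\ref{sec:reversal}. Let $p,c,q$ be words with $q\neq p^*$, and let
\begin{equation}\label{eq:words}
w=p\,\uu\,c\,\oo\,q,\qquad\qquad w'=p\,\oo\,c^*\,\uu\,q .
\end{equation}
These words have length $N-1$. Let $i-1$ and $j$ be the positions of the displayed letters, so that $c=w_i\cdots w_{j-1}$. Let $v_1\cdots v_k$ be the longest common prefix of $p^*$ and $q$, and let $x$ and $y$ be the $(k+1)$-st letters of $p^*\ee$ and $q\ee$, respectively. Then $x\neq y$, and $q\prec p^*$ if and only if $y<x$.

\begin{lemma}\label{lem:mirror}
Let $\gamma$ be the arc of $w$, and let $\overline{\gamma}$ be its image under the reflection exchanging the nodes $i-1$ and $j$. Then $\gamma$ and $\overline\gamma$ have a crossing at the nodes $j<j+k+1$ if and only if $q\prec p^*$. In this case, resolving the crossing and its mirror image gives the arc of $w'$ and its reflection.
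\end{lemma}

\begin{proof}
At the nodes $j,\ldots,j+k+1$, the arc $\gamma$ reads $\oo\,v_1\cdots v_k\,y$ and the arc $\overline\gamma$ reads $\uu\,v_1\cdots v_k\,x$. This is a crossing exactly when $y<x$. After both resolutions, one of the arcs agrees with $\overline\gamma$ on $[i-1,j]$ and with $\gamma$ elsewhere, so its word is $w'$. The other arc is its reflection.
\end{proof}

\begin{figure}
\begin{tikzpicture}[scale=0.8]
\draw[blue,very thick] plot[smooth] coordinates {(0,0) (1,-.5) (2,-.5) (3,.5) (4,.5) (5,-.5) (6,0)};
\draw[orange,very thick,dashed] plot[smooth] coordinates {(-1,0) (0,-.5) (1,.5) (2,.5) (3,-.5) (4,-.5) (5,0)};
\draw[dotted] (2.5,-1)--(2.5,1);
\foreach \n in {-1,...,6} \filldraw (\n,0) circle (2.2pt);
\begin{scope}[shift={(9.5,0)}]
\draw[blue,very thick] plot[smooth] coordinates {(0,0) (1,.5) (2,.5) (3,-.5) (4,-.6) (5,-.5) (6,0)};
\draw[orange,very thick,dashed] plot[smooth] coordinates {(-1,0) (0,-.5) (1,-.6) (2,-.5) (3,.5) (4,.5) (5,0)};
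\draw[dotted] (2.5,-1)--(2.5,1);
\foreach \n in {-1,...,6} \filldraw (\n,0) circle (2.2pt);
\end{scope}
\end{tikzpicture}
\caption{Left: the arc of $w=\uu\uu\oo\oo\uu$ (solid) and its mirror image (dashed). Right: resolving the two crossings away from the axis gives the arc of $w'=\oo\oo\uu\uu\uu$.}\label{fig:mirror}
\end{figure}

See Figure~\ref{fig:mirror} for an example. We will show that this resolution strictly lowers the ribbon Schur function.

\section{Reflections of tableaux}\label{sec:growth}

In this section, we recall a description of standard tableaux in which the left and right ends of an interval of entries play symmetric roles. We then collect the properties of partial evacuation that we need (Proposition~\ref{prop:properties}). All intervals are intervals of integers contained in $[1,N]$, and $[a,a-1]$ is empty.

\begin{definition}
A \emph{growth diagram} assigns to each interval $[a,b]$ a partition $G[a,b]$ of $b-a+1$, in an order-preserving way, subject to the following \emph{local rule}. For $a<b$, we have $G[a+1,b]=G[a,b-1]$ if and only if $G[a,b]/G[a+1,b-1]$ is a domino.
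\end{definition}

If two nested partitions differ by two boxes, there is one partition strictly between them when the boxes form a domino, and there are two otherwise. So, given $G[a+1,b-1]$ and $G[a,b]$, each of $G[a+1,b]$ and $G[a,b-1]$ determines the other.

For $T\in\SYT(\lambda)$, let $T[a,b]$ be the shape of the jeu de taquin rectification of the skew tableau formed by the entries $a,\ldots,b$. We use two standard facts, for which we refer to Fomin's appendix in \cite[Chapter~7, Appendix~1]{Sta}. First, this construction is a bijection from $\SYT(\lambda)$ to the growth diagrams with $G[1,N]=\lambda$. Second, jeu de taquin preserves descent sets. We identify $T$ with its growth diagram.

\begin{lemma}\label{lem:evacuation}
Let $I=[a,b]$ be nonempty and let $T\in\SYT(\lambda)$. There is a unique $\rho_IT\in\SYT(\lambda)$ such that
\[
(\rho_IT)[g,h]=T[a+b-h,\,a+b-g]\ \text{ for }[g,h]\subseteq I,\qquad (\rho_IT)[J]=T[J]\ \text{ for }J\supseteq I.
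\]
The map $\rho_I$ is an involution.
\end{lemma}

\begin{proof}
Let $J\subseteq J'$ be intervals, with $J$ possibly empty. Any two saturated chains of intervals from $J$ to $J'$ are related by a sequence of moves, each of which exchanges $[g+1,h]$ and $[g,h-1]$ between $[g+1,h-1]$ and $[g,h]$. Hence, by the local rule, the values on one such chain determine the values on every interval between $J$ and $J'$.

Fix a saturated chain from $\emptyset$ to $[1,N]$ which passes through $I$. Restriction to this chain is an injection from the growth diagrams with $G[1,N]=\lambda$ to the saturated chains of partitions from $\emptyset$ to $\lambda$. Both sets have $|\SYT(\lambda)|$ elements, so it is a bijection. Thus there is a unique growth diagram taking the prescribed values on our chain. The local rule is invariant under reflection, so the prescribed values satisfy it both below $I$ and above $I$. By the first paragraph, the new diagram takes all of the prescribed values. Finally, $\rho_I^2T=T$ by uniqueness.
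\end{proof}

The \emph{content} $\mathrm{ct}$ of a box is its column index minus its row index.

\begin{definition}\label{def:numbers}
For $I=[a,b]$ nonempty and $T\in\SYT(\lambda)$, let
\begin{align*}
L_I(T)&=\mathrm{ct}\big(T[a,b]/T[a+1,b]\big), & R_I(T)&=\mathrm{ct}\big(T[a,b]/T[a,b-1]\big),\\
L^+_I(T)&=\mathrm{ct}\big(T[a-1,b]/T[a,b]\big), & R^+_I(T)&=\mathrm{ct}\big(T[a,b+1]/T[a,b]\big).
\end{align*}
Here $L_I^+$ is defined only if $a>1$, and $R_I^+$ only if $b<N$. The letters of a word in positions $a-1$ and $b$ are called its \emph{left} and \emph{right boundary letters} at $I$.
\end{definition}

In the next statement, each assertion is made whenever its terms are defined.

\begin{proposition}\label{prop:properties}
Let $I=[a,b]$ be nonempty and let $T\in\SYT(\lambda)$.
\begin{enumerate}
\item Neither $L_I$ nor $R_I$ is equal to $L_I^+$ or $R_I^+$. The left boundary letter of $\wrd(T)$ at $I$ is $\uu$ if and only if $L_I<L_I^+$, and the right one is $\uu$ if and only if $R_I<R_I^+$.
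\item Let $I'=[a-1,b+1]$. If $L_I^+<R_I^+$, then $L_{I'}<R_{I'}$.
\item The map $\rho_I$ exchanges $L_I$ with $R_I$, and it fixes $L_I^+$ and $R_I^+$. It reverses the letters of $\wrd(T)$ in positions $a,\ldots,b-1$, and it fixes those in positions less than $a-1$ or greater than $b$.
\item If $J=[a+s,b-s]$ is nonempty and $s\geq1$, then $\rho_I$ exchanges $L_J$ with $R_J$ and $L_J^+$ with $R_J^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The numbers $L_I,R_I$ are contents of removable boxes of $T[I]$, while $L_I^+,R_I^+$ are contents of addable boxes. Such boxes never share a diagonal. In a standard tableau, an entry is a descent exactly when the next entry has smaller content. Applying this to the rectification of the entries $a,\ldots,b+1$ proves the claim about the right boundary letter. Taking $a=b$, we see that the $b$-th letter of $\wrd(T)$ is $\uu$ if and only if $T[b,b+1]$ is a single row. Consequently, $\rho_{[1,N]}$ reverses $\wrd(T)$. The claim about the left boundary letter follows by applying the one about the right letter to $\rho_{[1,N]}T$.

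(2) The partitions $T[a-1,b]$ and $T[a,b+1]$ are distinct, so their union is $T[I']$. Hence $L_{I'}=L_I^+$ and $R_{I'}=R_I^+$.

(3) The claims about the four numbers follow from Lemma~\ref{lem:evacuation}. The letters in positions $h\in[a,b-1]$ are determined by the shapes $T[h,h+1]$, so they are reversed. For $h>b$, part (1) shows that the $h$-th letter is determined by $T[a,h-1]$, $T[a,h]$ and $T[a,h+1]$, and these shapes are unchanged. The positions $h<a-1$ are symmetric.

(4) All of the intervals involved are contained in $I$, so this follows from Lemma~\ref{lem:evacuation}.
\end{proof}

To decide when our inequalities are strict, we will use a second set with the same properties.

\begin{example}\label{ex:cube}
Let $C$ be the set of $z\in(0,1)^N$ for which the $2N$ numbers $z_h$ and $1-z_h$ are distinct. For $I=[a,b]$, put
\[
L_I=1-z_a,\qquad R_I=z_b,\qquad L_I^+=1-z_{a-1},\qquad R_I^+=z_{b+1}.
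\]
Let $\rho_I$ be the involution which replaces $z_h$ by $1-z_{a+b-h}$ for each $h\in I$. All four parts of Proposition~\ref{prop:properties} are immediate for $z\in C$ in place of $T$. Moreover, each $\rho_I$ preserves volume, and the set of $z\in C$ with word $w$ has volume $\beta(w)/N!$.
\end{example}

\section{Reversing a segment}\label{sec:reversal}

We now resolve the crossings of Lemma~\ref{lem:mirror} on the level of tableaux. Keep the notation of \eqref{eq:words}, and assume that $q\prec p^*$. Thus $x\in\{\ee,\oo\}$ and $y\in\{\uu,\ee\}$, and they are not both equal to $\ee$. For $0\leq t\leq k+1$, let $I_t=[i-t,j+t]\subseteq[1,N]$. We abbreviate $\rho_{I_t}$ to $\rho_t$, and similarly for the numbers of Definition~\ref{def:numbers}. The pairs (left, right) of boundary letters at $I_t$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & t=0 & 1\leq t\leq k & t=k+1\\ \hline
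w & (\uu,\oo) & (v_t,v_t) & (x,y)\\
w' & (\oo,\uu) & (v_t,v_t) & (x,y)
\end{array}
\end{equation}

Let $\Omega$ be either $\SYT(\lambda)$ or the set $C$ of Example~\ref{ex:cube}. Write $\Omega(w)$ and $\Omega(w')$ for the subsets of elements with words $w$ and $w'$.

\begin{definition}
An index $t\in[0,k+1]$ is a \emph{switch} for $T\in\Omega(w')$ if $\rho_tT\in\Omega(w)$. It is a \emph{switch} for $S\in\Omega(w)$ if $\rho_tS\in\Omega(w')$.
\end{definition}

The words $w$ and $w'$ are reverses of one another in positions $i-t,\ldots,j+t-1$, and they agree outside of $[i-1,j]$. By Proposition~\ref{prop:properties}(3), it follows that $t$ is a switch exactly when applying $\rho_t$ produces the two boundary letters that \eqref{eq:table} requires. By parts (1) and (3) of the same proposition, the new left letter is $\uu$ if and only if $R_t<L_t^+$, and the new right letter is $\uu$ if and only if $L_t<R_t^+$. A boundary letter $\ee$ imposes no condition.

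\begin{lemma}\label{lem:exists}
Every $T\in\Omega(w')$ has a switch.
\end{lemma}

\begin{proof}
Suppose that none of $0,\ldots,k$ is a switch. We show by induction that $L_t^+<R_t^+$ for $0\leq t\leq k$. By Proposition~\ref{prop:properties}(2), this inequality implies $L_{t+1}<R_{t+1}$.

For $t=0$, the word $w'$ gives $L_0>L_0^+$ and $R_0<R_0^+$. Since $0$ is not a switch, either $R_0>L_0^+$ or $L_0<R_0^+$. Each alternative yields $L_0^+<R_0^+$.

Now let $1\leq t\leq k$, so that $L_t<R_t$ by induction. Suppose that $v_t=\uu$. Then $L_t<R_t<R_t^+$, so the new right letter is $\uu$. As $t$ is not a switch, the new left letter is $\oo$, and hence $L_t^+<R_t<R_t^+$. Suppose instead that $v_t=\oo$. Then $R_t>L_t>L_t^+$, so the new left letter is $\oo$. The new right letter must then be $\uu$, and hence $L_t^+<L_t<R_t^+$. This completes the induction.

Finally, let $t=k+1$, so that $L_t<R_t$. If $x=\oo$, then $R_t>L_t>L_t^+$ and the new left letter is $\oo$. If $y=\uu$, then $L_t<R_t<R_t^+$ and the new right letter is $\uu$. Thus $k+1$ is a switch.
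\end{proof}

\begin{proposition}\label{prop:bijection}
Applying $\rho_t$ at the smallest switch $t$ gives a bijection from $\Omega(w')$ to the set of elements of $\Omega(w)$ which have a switch.
\end{proposition}

\begin{proof}
Let $T\in\Omega(w')$ and $S\in\Omega(w)$ satisfy $S=\rho_tT$, and let $s<t$. By Proposition~\ref{prop:properties}(4), the four numbers of $S$ at $I_s$ are those of $T$ with left and right exchanged. Therefore, the boundary letters of $\rho_sS$ at $I_s$ are those of $\rho_sT$ in the opposite order. Since $s\leq k$, the two rows of \eqref{eq:table} also differ at $I_s$ by exchanging left and right. It follows that $s$ is a switch for $S$ if and only if it is a switch for $T$.

Thus $t$ is the smallest switch for $T$ if and only if it is the smallest switch for $S$. The rule in the statement is defined on all of $\Omega(w')$ by Lemma~\ref{lem:exists}, and the same rule defines its inverse.
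\end{proof}

\begin{lemma}\label{lem:strict}
We have $\beta(w)>\beta(w')$.
\end{lemma}

\begin{proof}
Take $\Omega=C$. The bijection of Proposition~\ref{prop:bijection} is made of finitely many volume-preserving maps on measurable pieces. So it suffices to find a subset of $C(w)$ of positive volume whose elements have no switch.

Consider those $z\in C(w)$ such that $z_h\in(0,\frac13)$ for $h\in I_{k+1}\setminus I_0$, and $z_h\in(\frac13,\frac23)$ for all other $h$. This divides $[1,N]$ into at most five consecutive blocks. The letters forced between adjacent blocks are $(\uu,\oo)$ at $I_0$ and, where they exist, $(\oo,\uu)$ at $I_{k+1}$. These agree with $w$, and the coordinates within each block can be ordered as we like. Hence this set has positive volume.

For such a point $z$, the boundary letters of $\rho_0z$ at $I_0$ are still $(\uu,\oo)$, so $0$ is not a switch. For $t\geq1$, the coordinates of $\rho_tz$ at the two ends of $I_t$ are greater than $\frac23$, while those outside $I_t$ are less than $\frac23$. So the left boundary letter is $\uu$ or $\ee$, and the right one is $\oo$ or $\ee$. For $t\leq k$ the pair is $(\uu,\oo)\neq(v_t,v_t)$. For $t=k+1$ it differs from $(x,y)$, because $x=\oo$ or $y=\uu$.
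\end{proof}

We can now compare a ribbon with the result of reversing any one of its segments.

\begin{theorem}\label{thm:reversal}
Let $p,f,q$ be arbitrary words.
\begin{enumerate}
\item If $f=f^*$ or $q=p^*$, then $r_{pfq}=r_{pf^*q}$.
\item If $f\prec f^*$ and $q\prec p^*$, or if $f^*\prec f$ and $p^*\prec q$, then $r_{pfq}>_s r_{pf^*q}$.
\item In the two remaining cases, $r_{pf^*q}>_s r_{pfq}$.
\end{enumerate}
For $w$ and $w'$ as in \eqref{eq:words} with $q\prec p^*$, the coefficient of $s_\lambda$ in $r_w-r_{w'}$ is the number of tableaux in $\SYT(\lambda)$ which have word $w$ and no switch.
\end{theorem}

\begin{proof}
The last assertion follows from Propositions~\ref{prop:gessel}(1) and~\ref{prop:bijection}. Together with Lemma~\ref{lem:strict} and Proposition~\ref{prop:gessel}(2), it gives $r_w>_sr_{w'}$.

(1) In these cases, $pf^*q$ is equal to $pfq$ or to its reverse.

(2) Suppose that $f\prec f^*$ and $q\prec p^*$. Then $f=g\,\uu\,c\,\oo\,g^*$ for some words $g$ and $c$, and $g^*q\prec g^*p^*=(pg)^*$. So we may apply the first paragraph with $pg$ and $g^*q$ in place of $p$ and $q$. If instead $f^*\prec f$ and $p^*\prec q$, then the case just proved gives $r_{q^*f^*p^*}>_sr_{q^*fp^*}$. Reversing both words yields the claim.

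(3) Apply (2) with $f^*$ in place of $f$.
\end{proof}

\begin{example}
In Figure~\ref{fig:mirror}, the word $p$ is empty, $c=\uu\oo$ and $q=\uu$. Thus $k=0$, $I_0=[2,4]$ and $I_1=[1,5]$. Writing tableaux row by row, the only tableau with word $w'$ is $1456/2/3$. It has $(L_0,R_0,L_0^+,R_0^+)=(-1,1,-2,2)$, so $0$ is not a switch. The involution $\rho_1$ sends it to $1236/4/5$. The only other tableau with word $w$ is $123/46/5$, and so $r_w-r_{w'}=s_{321}$.
\end{example}

\section{Minimal ribbons}\label{sec:minimal}

In this section, we use Theorem~\ref{thm:reversal} to sort the rows and columns of a ribbon. The following encoding lets us treat both of our extremal problems together.

\begin{definition}
A \emph{run sequence} is a sequence of integers $z=(z_1,\ldots,z_n)$ of one of two types.
\begin{enumerate}
\item[(I)] $z_h>0$ for $h$ odd, and $z_h<0$ for $h$ even.
\item[(II)] $n$ is odd, $z_h\geq0$ for $h$ odd, and $z_h=-1$ for $h$ even.
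\end{enumerate}
Its word is $w(z)=\uu^{z_1}\oo^{-z_2}\uu^{z_3}\oo^{-z_4}\cdots$. We set $z_0=+\infty$. We set $z_{n+1}=+\infty$ if $n$ is odd, and $z_{n+1}=-\infty$ if $n$ is even. A \emph{rearrangement} of $z$ is obtained by permuting $z_1,\ldots,z_n$ in a way that preserves the parity of the positions.
\end{definition}

For $1\leq a<b\leq n$, we call $(z_{a-1},\ldots,z_1,z_0)$ the \emph{tail at $a$} and $(z_{b+1},\ldots,z_n,z_{n+1})$ the \emph{tail at $b$}. The only infinite entry of a tail is its last one. Hence the two tails either are equal or differ at a place where both are defined, and we compare them lexicographically.

\begin{lemma}\label{lem:move}
Let $z$ be a run sequence, and let $1\leq a<b\leq n$ have the same parity, with $z_a\neq z_b$. Let $z'$ be obtained by reversing $z_a,\ldots,z_b$. Suppose that the tail at the smaller of $z_a,z_b$ is greater than or equal to the other tail. Then either $r_{w(z)}>_sr_{w(z')}$ or $w(z')=w(z)^*$.
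\end{lemma}

\begin{proof}
Let $A$ and $B$ be the words encoded by the tails at $a$ and $b$, both read away from the segment. We claim that the greater tail encodes the $\prec$-smaller word. Consider the first place where the tails differ. The two entries there come from positions of the same parity, and there are four cases.
\begin{itemize}
\item Both are finite and encode runs of $\uu$. The greater tail has the longer run, so it gives a letter $\uu$ opposite $\ee$ or $\oo$.
\item Both are finite and encode runs of $\oo$. Then $z$ has type (I). The greater tail has the shorter run, so it gives $\uu$ or $\ee$ opposite $\oo$.
\item The greater entry is $+\infty$. The positions are even, so the greater tail gives $\ee$ opposite $\oo$.
\item The smaller entry is $-\infty$. The positions are odd and $z$ has type (I), so the greater tail gives $\uu$ opposite $\ee$.
\end{itemize}
This proves the claim.

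Let $g$ be the shorter of the two runs encoded by $z_a$ and $z_b$. The factor of $w(z)$ encoded by $z_a,\ldots,z_b$ has the form $gfg$. Here $f$ begins with $\oo$ and ends with $\uu$ if $z_a<z_b$, and $f$ begins with $\uu$ and ends with $\oo$ if $z_a>z_b$. We have $w(z)=pfq$ and $w(z')=pf^*q$, where $p^*=gA$ and $q=gB$.

If the tails are equal, then $q=p^*$ and $w(z')=w(z)^*$. Otherwise, the claim gives $f^*\prec f$ and $p^*\prec q$ when $z_a<z_b$, and it gives $f\prec f^*$ and $q\prec p^*$ when $z_a>z_b$. In both cases Theorem~\ref{thm:reversal}(2) applies.
\end{proof}

\begin{definition}
We list the positions $0,\ldots,n+1$ in the order
\[
0,\ n+1,\ 1,\ n,\ 2,\ n-1,\ \ldots\quad\text{if $n$ is odd},\qquad\qquad 0,\ 1,\ 2,\ \ldots,\ n+1\quad\text{if $n$ is even}.
\]
A run sequence is \emph{sorted} if $z_a\geq z_b$ whenever $a$ and $b$ have the same parity and $a$ precedes $b$ in this list.
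\end{definition}

The infinite entries never violate this condition, so every run sequence has exactly one sorted rearrangement. Note that for $n$ odd and $a<b$, the position $a$ precedes $b$ if and only if $a+b\leq n+1$.

\begin{proposition}\label{prop:sorted}
Let $z$ be a run sequence with sorted rearrangement $\widehat z$. Then $r_{w(z)}\geq_sr_{w(\widehat z)}$, with equality if and only if $w(z)$ is $w(\widehat z)$ or its reverse.
\end{proposition}

\begin{proof}
Suppose that $z$ is not sorted. Let $a$ be the first position in the list for which some later position $b$ of the same parity has $z_b>z_a$. Then $a,b\in[1,n]$. Let $\varepsilon=1$ if $a<b$, and $\varepsilon=-1$ if $a>b$. The description of the list shows the following.
\begin{enumerate}
\item[(i)] For $s\geq1$, the position $a-\varepsilon s$ precedes both $a$ and $b+\varepsilon s$, as long as these are positions.
\item[(ii)] No position between $a$ and $b$ precedes $a$.
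\end{enumerate}
Indeed, both statements are clear for $n$ even. For $n$ odd, we have $a+b\leq n+1$ when $\varepsilon=1$ and $a+b>n+1$ when $\varepsilon=-1$, and the same inequality holds for the sum of each pair in question.

By (i) and the choice of $a$, we have $z_{a-\varepsilon s}\geq z_{b+\varepsilon s}$ whenever both are defined. So the tail at $a$ is greater than or equal to the tail at $b$. Let $z'$ be obtained by reversing the segment with ends $a$ and $b$. By Lemma~\ref{lem:move}, either $r_{w(z)}>_sr_{w(z')}$ or $w(z')=w(z)^*$.

By (ii), the sequence $z'$ agrees with $z$ at all positions preceding $a$, and $z'_a>z_a$. Thus $z'$ is lexicographically greater than $z$ when the entries are read in the order of the list. Repeating the construction, we therefore reach $\widehat z$ after finitely many steps. This proves the inequality. If equality holds, then every step reversed the entire word. The converse follows from Proposition~\ref{prop:gessel}(3).
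\end{proof}

Our main result is the case of type (II).

\begin{theorem}\label{thm:rows}
Let $a_1\geq a_2\geq\cdots\geq a_\ell$ be positive integers, and let
\[
\pi=(a_1,a_3,a_5,\ldots,a_6,a_4,a_2).
\]
Then $r_\alpha\geq_sr_\pi$ for every composition $\alpha$ obtained by permuting $a_1,\ldots,a_\ell$. Equality holds if and only if $\alpha$ is $\pi$ or its reverse.
\end{theorem}

\begin{proof}
The word of $\alpha$ is $w(z)$ for the run sequence $z=(\alpha_1-1,-1,\alpha_2-1,-1,\ldots,-1,\alpha_\ell-1)$, which has length $n=2\ell-1$. The odd positions are listed in the order $1,n,3,n-2,\ldots$, so the sorted rearrangement corresponds to $\pi$. Now apply Proposition~\ref{prop:sorted}.
\end{proof}

Taking $n$ parts equal to $a+1$ and $m$ parts equal to $a$ settles the conjecture from the introduction.

\begin{corollary}\label{cor:conj}
Among the ribbons with $n$ rows of length $a+1$ and $m$ rows of length $a$, the ribbon \eqref{eq:conj} lies strictly below every ribbon other than itself and its rotation. In particular, it is the unique minimal element.
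\end{corollary}

\begin{example}
Starting from the row lengths $232332$, the proof of Proposition~\ref{prop:sorted} can be carried out by reversing rows $1$ to $2$, then rows $5$ to $6$, and then rows $2$ to $4$. This gives
\[
r_{232332}\ >_s\ r_{322332}\ >_s\ r_{322323}\ >_s\ r_{332223}.
\]
\end{example}

We next prescribe the column lengths as well. Call a row or column \emph{long} if it has at least two boxes. The long rows and long columns of a ribbon correspond to the maximal runs of $\uu$ and of $\oo$ in its word. They alternate along the ribbon, so their numbers differ by at most one. A ribbon with at least two boxes is determined by this alternating sequence of lengths.

\begin{theorem}\label{thm:columns}
Consider all ribbons having the same multisets of row lengths and of column lengths as a given ribbon with at least two boxes. This family has a least element for $\leq_s$, which is unique up to rotation. Let $a_1\geq\cdots\geq a_g$ be the lengths of the long rows, and let $b_1\leq\cdots\leq b_h$ be the lengths of the long columns.
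\begin{enumerate}
\item If $g=h$, the least element has the alternating sequence $a_1,b_1,a_2,b_2,\ldots,a_g,b_g$.
\item If $g=h+1$, it has the alternating sequence $a_1,b_1,a_3,b_3,\ldots,b_4,a_4,b_2,a_2$.
\item If $h=g+1$, it is the transpose of the least element of the transposed family.
\end{enumerate}
\end{theorem}

\begin{proof}
A maximal run of $\uu$ of length $d$ gives a row of length $d+1$, and the number of rows exceeds the number of letters $\oo$ by one. The corresponding statements hold for columns. So prescribing the row and column lengths is the same as prescribing the multisets of lengths of the maximal runs of $\uu$ and of $\oo$.

Suppose that $g\geq h$. After reversing if necessary, every word in the family begins with $\uu$. These words are the $w(z)$, where $z$ ranges over the rearrangements of a run sequence of type (I) and length $g+h$. Its odd entries are the $a_i-1$ and its even entries are the $1-b_i$. The sorted rearrangement is the one described in (1) or (2), and we apply Proposition~\ref{prop:sorted}. Part (3) follows from (2) and Proposition~\ref{prop:gessel}(3), since $\omega$ preserves $\leq_s$.
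\end{proof}

The numbers of boxes and rows of an equitable ribbon determine its multisets of row and column lengths. Theorem~\ref{thm:columns} therefore covers every family of equitable ribbons, including those with rows of length one.

We finish with a consequence for counting permutations. Let $F_D$ denote the fundamental quasisymmetric function of a subset $D\subseteq[1,N-1]$. A subset $\mathcal A\subseteq\mathfrak S_N$ is called \emph{Schur-positive} if $\sum_{\sigma\in\mathcal A}F_{\Des(\sigma)}$ is a nonnegative combination of Schur functions. Examples include conjugacy classes \cite{GR} and the sets of permutations with a given inverse descent set \cite{Ges}.

\begin{corollary}
Let $\mathcal A\subseteq\mathfrak S_N$ be Schur-positive, and let $w$ range over the words of one of the families of ribbons with $N$ boxes in Theorem~\ref{thm:rows} or~\ref{thm:columns}. Then the number of $\sigma\in\mathcal A$ with $\wrd(\sigma)=w$ is smallest at the least element of the family. For $\mathcal A=\mathfrak S_N$, the minimum is attained only at this word and its reverse.
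\end{corollary}

\begin{proof}
Write $\sum_{\sigma\in\mathcal A}F_{\Des(\sigma)}=\sum_\lambda c_\lambda s_\lambda$ with all $c_\lambda\geq0$. Since $s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\Des(T)}$, the number in question is $\sum_\lambda c_\lambda d_\lambda(w)$. Each $d_\lambda(w)$ is smallest at the least element. For $\mathcal A=\mathfrak S_N$ we have $c_\lambda=|\SYT(\lambda)|>0$ for every $\lambda$, so equality forces equality of the ribbon Schur functions.
\end{proof}

\begin{thebibliography}{MW12}

\bibitem[BK]{BK} A.~D. Berenstein and A.~N. Kirillov, \emph{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux}, Algebra i Analiz \textbf{7} (1995).

\bibitem[CGP]{CGP} M.~Chmutov, M.~Glick, and P.~Pylyavskyy, \emph{The Berenstein--Kirillov group and cactus groups}, J. Comb. Algebra \textbf{4} (2020).

\bibitem[DEZ]{DEZ} A.~De Luca, M.~Edson, and L.~Q. Zamboni, \emph{Extremal values of semi-regular continuants and codings of interval exchange transformations}, Mathematika \textbf{69} (2023).

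\bibitem[EM]{EM} R.~Ehrenborg and S.~Mahajan, \emph{Maximizing the descent statistic}, Ann. Comb. \textbf{2} (1998).

\bibitem[Ges]{Ges} I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984).

\bibitem[GR]{GR} I.~M. Gessel and C.~Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993).

\bibitem[GV]{GV} I.~M. Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985).

\bibitem[HY]{HY} E.~J. Hanson and X.~You, \emph{Morphisms and extensions between bricks over preprojective algebras of type A}, J. Algebra (2024), doi:10.1016/j.jalgebra.2023.10.019.

\bibitem[HK]{HK} A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006).

\bibitem[KWW]{KWW} R.~C. King, T.~A. Welsh, and S.~J. van Willigenburg, \emph{Schur positivity of skew Schur function differences and applications to ribbons and Schubert classes}, J. Algebraic Combin. \textbf{28} (2008), arXiv:0706.3253.

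\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov, and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), arXiv:math/0502446.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial positivity}, J. Algebraic Combin. \textbf{26} (2007).

\bibitem[MW09]{MW09} P.~R.~W. McNamara and S.~van Willigenburg, \emph{Positivity results on ribbon Schur function differences}, European J. Combin. \textbf{30} (2009), arXiv:0712.2424.

\bibitem[MW12]{MW12} P.~R.~W. McNamara and S.~van Willigenburg, \emph{Maximal supports and Schur-positivity among connected skew shapes}, European J. Combin. \textbf{33} (2012), arXiv:1107.4373.

\bibitem[MS]{MS} T.~S. Motzkin and E.~G. Straus, \emph{Some combinatorial extremum problems}, Proc. Amer. Math. Soc. \textbf{7} (1956).

\bibitem[Ram]{Ram} G.~Ramharter, \emph{Extremal values of continuants}, Proc. Amer. Math. Soc. \textbf{89} (1983).

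\bibitem[Sta]{Sta} R.~P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, with an appendix by S.~Fomin, Cambridge University Press, 1999.

\bibitem[TW]{TW} F.~Tom and S.~van Willigenburg, \emph{Necessary conditions for Schur-maximality}, Electron. J. Combin. \textbf{25} (2018), no.~2, Paper 2.30, arXiv:1711.10000.

\end{thebibliography}

\end{document}
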